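\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage[unicode,pdfborder={0 0 0},final]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Pic}{\mathrm{Pic}}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\cO{\mathcal{O}}
\def\ci{\mathcal{C}^{\infty}}

\begin{document}

\title{On the failure of Artin vanishing for Runge pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Stein spaces whose cohomology relative to every Runge open subset vanishes above the dimension. In positive dimension, they are the curves all of whose components have finite genus. We also show that, in any connected Stein manifold other than a Riemann surface of finite genus, every countable torsion-free abelian group is the top relative homology group of some Runge open subset, and we describe all possible homology groups of Runge domains in~$\C^n$.
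\end{abstract}
\maketitle

\section*{Introduction}

\subsection{The topology of Runge pairs}

Let $S$ be a Stein space of dimension $n$. An open subset $U\subset S$ is \textit{Runge} if it contains the $\cO(S)$-convex hulls of its compact subsets or, equivalently, if it is Stein and $\cO(S)$ has dense image in $\cO(U)$. We first recall what is known about the (co)homology of such a pair $(S,U)$.

Complex spaces are assumed to be reduced and second-countable. Homology is singular homology, with integral coefficients unless others are indicated.

\subsubsection{Homology}
\label{parhom}

By theorems of Andreotti and Narasimhan \cite[Theorem~1]{AN} and of Col\c{t}oiu and Mihalache \cite[Theorem~1]{CM}, one has $H_k(S,U,M)=0$ for all $k>n$ and all abelian groups $M$. Taking $M=\Z/m$ shows that $H_n(S,U)$ is torsion-free. Moreover, all the groups $H_k(S,U)$ are countable.

\subsubsection{Cohomology}
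\label{parcoh}

The universal coefficient theorem then gives $H^k(S,U,M)=0$ for $k>n+1$, and
\begin{equation}
\label{uct}
H^{n+1}(S,U,M)\simeq\Ext^1(H_n(S,U),M).
\end{equation}
Col\c{t}oiu (for $n=1$) and Scholze asked whether this last group vanishes when $S$ is a manifold and $M=\Z$ (see \cite[\S 0.2]{Benoist}). Benoist proved that it does if $S$ is a connected Riemann surface of finite genus, because $H_1(S,U)$ is then free \cite[Theorems~0.2 and~1.3]{Benoist}. He also found a counterexample on the surface of infinite genus with one end, and deduced counterexamples in higher dimensions by taking products with $(\C^*)^{n-1}$ \cite[Theorem~0.3 and Corollary~0.4]{Benoist}. In all these examples, the homology of $S$ itself is infinitely generated.

\subsubsection{Realization theorems}
\label{parreal}

Domains with one prescribed homology group were constructed by Ramspott \cite{Ramspott} (domains of holomorphy with a given first Betti group) and by Narasimhan \cite{Narasimhan} (Runge domains in affine spaces of large enough dimension). For $n\geq 3$, Cieliebak and Eliashberg \cite{CEpoly} characterized the compact domains with smooth boundary in $\C^n$ that are isotopic to polynomially convex ones, and stated an extension to other Stein manifolds. The homology groups of these compact domains are finitely generated, so that their interiors do satisfy $H^{n+1}(\C^n,U,\Z)=0$.

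\subsection{Artin vanishing on a given Stein space}

The results of \S\ref{parcoh} leave the following question open, for instance when $S=\C^2$.

\begin{quest}
\label{q}
For which Stein spaces $S$ of dimension $n$ does $H^{n+1}(S,U,\Z)$ vanish for all Runge open subsets $U\subset S$?
\end{quest}

The case of curves might suggest that it is enough for $S$ to have simple topology. Our first theorem answers Question \ref{q} completely, and shows that this is not so.

\begin{thm}[Theorem \ref{thspaces}]
\label{thA}
Let $S$ be a Stein space of dimension $n\geq 1$. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item One has $H^{n+1}(S,U,\Z)=0$ for all Runge open subsets $U\subset S$.
\item One has $n=1$, and no connected component of the normalization of $S$ is a Riemann surface of infinite genus.
\end{enumerate}
If they fail, then for any countable torsion-free abelian group $A$, there is a Runge open subset $U\subset S$ with $H^{n+1}(S,U,M)\simeq\Ext^1(A,M)$ for all abelian groups $M$.
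\end{thm}

In view of (\ref{uct}), the last assertion lists all the values that $H^{n+1}(S,U,M)$ can take. It also determines the coefficients for which Artin vanishing survives: when (ii) fails, they are exactly the groups $M$ with $\Ext^1(\Q,M)=0$ (Corollary \ref{corcotorsion}).

\subsection{Runge pairs with prescribed homology}

We deduce Theorem \ref{thA} from two converses to the Andreotti--Narasimhan theorem, in which the ambient manifold is given in advance.

\begin{thm}[Theorem \ref{thcurve}]
\label{thB}
Let $S$ be a connected Riemann surface of infinite genus. Any countable torsion-free abelian group is isomorphic to $H_1(S,U)$ for some Runge open subset $U\subset S$.
\end{thm}

A Stein manifold has \textit{finite type} if it carries a strongly plurisubharmonic (psh) Morse exhaustion function with finitely many critical points, as do $\C^n$ and the ball.

\begin{thm}[Theorem \ref{thall}]
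\label{thC}
Let $S$ be a connected Stein manifold of dimension $n\geq 2$. Let $A_2,\dots,A_n$ be countable abelian groups, with $A_n$ torsion-free. Then there is a Runge open subset $U\subset S$ such that $H_k(S,U)\simeq A_k$ for $2\leq k\leq n$.

If $S$ has finite type, or if $A_k=0$ for $k<n$, one can moreover ensure that $U$ is connected and that $H_1(S,U)=0$.
\end{thm}

The restrictions of \S\ref{parhom} are therefore the only ones in degrees $\geq 2$. For domains in affine space, this gives a complete classification, of which the works cited in \S\ref{parreal} cover particular cases.

\begin{cor}[Corollary \ref{corCn}]
\label{corD}
Fix $n\geq 2$. Abelian groups $G_1,\dots,G_{n-1}$ are the homology groups $H_1(U),\dots,H_{n-1}(U)$ of a connected Runge open subset $U\subset\C^n$ if and only if they are countable and $G_{n-1}$ is torsion-free. One can choose $U$ bounded.
\end{cor}

For example, some bounded Runge domain $U\subset\C^2$ has $H_1(U)\simeq\Q$. Then $\Pic(U)\simeq H^2(U,\Z)\simeq\Ext^1(\Q,\Z)$ is nonzero, so the second Cousin problem is not always solvable on $U$.

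The proofs of Theorems \ref{thB} and \ref{thC} follow one pattern. We write the desired group as an increasing union of finitely generated subgroups, and we realize the successive inclusions by enlarging a relatively compact Runge pair. That such direct limits create cohomology through $\Ext^1$ is an old idea, found in Stein's work on the second Cousin problem \cite{Stein}, and it also underlies Benoist's example. The difficulty is to realize an arbitrary morphism at each step inside a fixed manifold, and without moving what has already been built.

In dimension $1$, we construct the complement of $U$ from nested systems of bands, using the genus of $S$ to avoid crossings. In dimension $n\geq 2$, no topology is needed on $S$, because one can create critical points of a psh function in pairs of indices $n-1$ and $n$, and slide the $n$-handles over each other. For this we rely on the Morse--Smale theory of psh functions of Cieliebak and Eliashberg \cite[Chapter~10]{CE}. Creating handles in order to slide over them is a classical device, which Lazarev \cite{Lazarev} has exploited for Weinstein domains. We use neither the Whitney trick nor flexible Stein structures, and this is why the case $n=2$ is included.

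\section{Runge pairs of dimension \texorpdfstring{$1$}{1}}

This section contains the proof of Theorem \ref{thB}. We fix a connected Riemann surface $S$ of infinite genus. With singular curves in mind, we also fix a closed discrete subset $Z\subset S$.

\subsection{Systems of bands}

An embedded compact arc in a surface with boundary is \textit{neat} if it meets the boundary exactly at its ends, and does so transversally.

\begin{lem}
\label{lemarcs}
Let $E$ be a connected orientable surface with boundary, of infinite genus. Let $x_1,y_1,\dots,x_s,y_s$ be distinct points of $\partial E$. There are disjoint neat arcs $\delta_1,\dots,\delta_s$ in $E$ such that $\delta_i$ joins $x_i$ to $y_i$ and $E\setminus\bigcup_i\delta_i$ is connected.
\end{lem}

\begin{proof}
Choose disjoint compact one-holed tori $T_1,\dots,T_s$ in the interior of $E$. Suppose that $\delta_1,\dots,\delta_{i-1}$ have been constructed, that they avoid $T_i,\dots,T_s$, and that their complement $E'$ is connected. As the $\partial T_j$ are connected, so is $E'\setminus\bigcup_{j>i}T_j$. In this surface, there is a neat arc $\delta_i$ from $x_i$ to $y_i$ that meets $T_i$ along a single nonseparating arc of $T_i$. (Replace $T_i$ with a disc, draw an arc crossing this disc once, and put $T_i$ back.) Some closed curve in $T_i$ crosses $\delta_i$ exactly once, so $E'\setminus\delta_i$ is connected.
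\end{proof}

A connected compact subsurface with boundary $L\subset S$ is \textit{canonical} if each connected component of $S\setminus\mathring{L}$ is noncompact and has connected boundary. The surface $S$ can be exhausted by canonical subsurfaces (see \cite[Chapter I]{AS}).

A \textit{system of bands} of rank $r\geq 1$ consists of a canonical subsurface $L$, of a component $E$ of $S\setminus\mathring{L}$ of infinite genus, of disjoint oriented neat arcs $\gamma_1,\dots,\gamma_r$ in $L$ with all their ends on $\partial E$, and of disjoint closed tubular neighborhoods $R_j\subset L\setminus Z$ of the $\gamma_j$. We associate with it the open set $V:=\mathring{L}\setminus\bigcup_jR_j$.

Since $S\setminus V$ has no compact component, $V$ is Runge in $S$ by the Behnke--Stein theorem \cite{BS}. By excision, $H_k(\mathring{L},V)=0$ for $k\neq 1$, and the intersection numbers with the $\gamma_j$ define an isomorphism
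\begin{equation}
\label{bands}
H_1(\mathring{L},V)\simeq\Z^r.
\end{equation}
The $j$-th basis vector is the class of a short path $\tau_j$ that crosses $R_j$ once.

\begin{prop}
\label{propbands}
Fix a system of bands of rank $r$ as above, a compact subset $Q\subset S$, and a morphism $u:\Z^r\to\Z^{r'}$ with $r'\geq 1$. There is a system of bands of rank $r'$, with associated subsets $L'$ and $V'$, such that $L\cup Q\subset\mathring{L}'$ and $V\subset V'$, and such that \emph{(\ref{bands})} identifies $H_1(\mathring{L},V)\to H_1(\mathring{L}',V')$ with $u$.
\end{prop}

\begin{proof}
Write the entries of the matrix of $u$ as $u_{lj}=u_{lj}^+-u_{lj}^-$, where the $u_{lj}^{\pm}$ are positive integers. In each band $R_j$, away from its two long sides, draw disjoint parallel copies of $\gamma_j$, which we call strands. For each $1\leq l\leq r'$, we take $u_{lj}^+$ strands oriented as $\gamma_j$ and $u_{lj}^-$ strands with the opposite orientation, and we label them by $l$.

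For each $l$, order the strands labelled by $l$, and join the end of each of them (but the last) to the origin of the next one by an arc in $E$. By Lemma \ref{lemarcs}, we can choose all these arcs disjoint and with connected complement $E^{\circ}\subset E$. We obtain disjoint oriented arcs $c_1,\dots,c_{r'}$ in $S$, whose $2r'$ ends lie on $E^{\circ}\cap\partial E$.

Let $L'$ be a canonical subsurface whose interior contains $L$, $Q$ and the $c_l$. One of the finitely many components of $S\setminus\mathring{L}'$ contained in $E$ has infinite genus. Call it $E'$. The surface $E^{\circ}\cap L'$ is connected, because a path in $E^{\circ}$ that leaves $L'$ comes back through the same boundary circle, and can be rerouted along this circle.

We may therefore join the $2r'$ ends of the $c_l$ to $\partial E'$ by disjoint neat arcs of $E^{\circ}\cap L'$. To do so, treat the ends one at a time: follow an embedded path towards $\partial E'$ and, if it enters a thin neighborhood of one of the arcs already drawn to $\partial E'$, continue parallel to this arc. This extends the $c_l$ to disjoint neat arcs $\gamma_l'$ of $L'$ with ends on $\partial E'$. After a perturbation outside of $L$, they are smooth and avoid $Z$.

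The $\gamma'_l$ meet $L$ only along the strands. Thin enough tubular neighborhoods $R'_l$ thus avoid $Z$ and satisfy $R'_l\cap L\subset\bigcup_jR_j$, so that $V\subset V'$. Finally, the intersection number of $\tau_j$ with $\gamma'_l$ is $u_{lj}^+-u_{lj}^-=u_{lj}$.
\end{proof}

\subsection{Surfaces of infinite genus}

\begin{thm}
\label{thcurve}
Let $S$ be a connected Riemann surface of infinite genus and let $Z\subset S$ be closed and discrete. For any countable torsion-free abelian group $A$, there is a Runge open subset $U\subset S$ containing $Z$ such that $H_1(S,U)\simeq A$.
\end{thm}

\begin{proof}
If $A=0$, take $U=S$. Otherwise, $A$ is an increasing union of subgroups $A^{(i)}\simeq\Z^{r_i}$ (for $i\geq 0$) with $r_0=1$. Start from any system of bands of rank $1$, and apply Proposition \ref{propbands} successively to the inclusions $A^{(i)}\subset A^{(i+1)}$ and to a sequence of compact sets exhausting $S$. We get an increasing sequence of pairs $(\mathring{L}_i,V_i)$ with $\bigcup_i\mathring{L}_i=S$ and $Z\cap\mathring{L}_i\subset V_i$. The set $U:=\bigcup_iV_i$ contains $Z$, and is Runge as an increasing union of Runge open subsets. Moreover,
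$$H_1(S,U)=\varinjlim_i H_1(\mathring{L}_i,V_i)\simeq\varinjlim_i A^{(i)}=A.\qedhere$$
\end{proof}

\begin{rem}
On a connected open Riemann surface of finite genus, the groups $H_1(S,U)$ with $U$ Runge are exactly the countable free abelian groups. They are free by \cite[Theorem~1.3]{Benoist}, and every countable rank is attained by removing a locally finite family of disjoint properly embedded lines.
\end{rem}

\section{Sliding handles in Stein manifolds}

In this section, $S$ is a Stein manifold of dimension $n\geq 2$. Our aim is Proposition~\ref{propgrow}, which replaces Proposition \ref{propbands} in higher dimensions.

\subsection{Admissible functions}
\label{paradm}

We call a Morse exhaustion function $\rho:S\to\R$ \textit{admissible} if $\varphi=g\circ\rho$ is strongly psh for some $\ci$ function $g:\R\to\R$ with $g'>0$. (These are the $J$-lc Morse exhaustion functions of \cite{CE}.) Taking $g$ very convex, one sees that it amounts to asking that the Levi form of $\rho$ be positive definite on $\ker(\partial\rho)$ at each point. This condition is local, and is preserved by increasing changes of variable in the target. For a regular value $a$, the set $\{\rho\leq a\}$ is $\cO(S)$-convex \cite[Theorem~5.2.10]{Hormander}.

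We use the following standard facts (see \cite[Chapters 2 and 11]{CE}). The critical points of $\rho$ have index $\leq n$. The \textit{trajectories} of $\rho$ are the gradient lines of $\varphi$ for the K\"ahler metric with potential $\varphi$. Up to parametrization, they do not depend on~$g$. The complex tangent hyperplanes form a cooriented contact structure on each regular level set, and following trajectories from one level to another respects these structures. A submanifold of a level set is \textit{isotropic} if it is tangent to the contact structure, and \textit{Legendrian} if in addition it has dimension $n-1$.

If $p$ is a critical point of index $k$, its stable manifold meets a level just below $p$ along an isotropic sphere of dimension $k-1$, the \textit{stable sphere} of $p$. Its unstable manifold meets a level just above $p$ along the \textit{unstable sphere} of $p$, which has codimension $k$ in this level, and is Legendrian if $k=n$.

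Let $a<b$ be regular values. A \textit{modification of $\rho$ in $[a,b]$} is an admissible function that agrees with $\rho$ outside of $\{a<\rho<b\}$ and maps this set to $(a,b)$. It has the same sublevel sets as $\rho$ at all levels $\leq a$ or $\geq b$. A \textit{deformation of $\rho$ in $[a,b]$} is a smooth family $(\rho_t)_{t\in[0,1]}$ of modifications in $[a,b]$ with $\rho_0=\rho$.

The next theorem gathers results of \cite{CE}: see Proposition 10.1 there for (i), \S 10.3 for (ii), and \S 10.4 for (iii) and (iv). They are surveyed in \cite[\S 4]{CEsurvey}. The complex structure remains fixed, and the reparametrizations of the target that are allowed in \cite{CE} are absorbed in the notion of admissible function.

\begin{thm}[Cieliebak--Eliashberg]
\label{thCE}
Let $a<b$ be regular values of an admissible function $\rho$, with $W:=\rho^{-1}([a,b])$ nonempty.
\begin{enumerate}[(i)]
\item Suppose that $W$ contains no critical point. Let $\Lambda'\subset\rho^{-1}(b)$ be a closed isotropic submanifold, let $\Lambda_0\subset\rho^{-1}(a)$ be its image along trajectories, and let $(\Lambda_t)_{t\in[0,1]}$ be an isotropic isotopy in $\rho^{-1}(a)$. There is a deformation $(\rho_t)$ in $[a,b]$, without critical points in $W$, such that the trajectories of $\rho_t$ carry $\Lambda'$ to $\Lambda_t$.
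\item Suppose that $W$ contains exactly two critical points, and that no trajectory joins them. There is a deformation in $[a,b]$ along which this remains true, and at the end of which the two critical values are in any prescribed order.
\item Suppose that $W$ contains no critical point, and fix $1\leq k\leq n$. Some modification in $[a,b]$ has exactly two critical points in $W$, of indices $k-1$ and $k$.
\item Suppose that $W$ contains exactly two critical points, of indices $0$ and $1$, joined by exactly one trajectory. There is a family $(\rho_t)$, which is a deformation in $[a,b]$ except that one function $\rho_{t_0}$ with $0<t_0<1$ is not Morse, with the following properties. For $t<t_0$, the function $\rho_t$ satisfies the same hypothesis as $\rho$. The only critical point of $\rho_{t_0}$ in $W$ is a birth-death point. For $t>t_0$, there is no critical point in $W$.
\end{enumerate}
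\end{thm}

In (ii), the stable manifolds of the two critical points meet $W$ along discs with boundary in $\rho^{-1}(a)$, their \textit{stable discs}. As no trajectory ever joins the two points, these discs move by an isotopy during the deformation.

We also need \textit{general position}. Let $\Lambda$ be a closed isotropic submanifold of a closed cooriented contact manifold $X$, and let $f:Y\to X$ be a $\ci$ map with $\dim\Lambda+\dim Y<\dim X$. Then an arbitrarily small contact isotopy moves $\Lambda$ off $f(Y)$. If $Y$ is compact, its support can be taken in any neighborhood of $\Lambda\cap f(Y)$. This follows from Sard's theorem, as contact vector fields with small support span all the tangent spaces of $X$.

\begin{lem}
\label{lemorder}
Let $a<b$ be regular values of an admissible function $\rho$. After a modification in $[a,b]$ that preserves the number of critical points of each index, the critical points in $\rho^{-1}([a,b])$ have distinct values, and their index is a nondecreasing function of their value.
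\end{lem}

\begin{proof}
A small perturbation separates the critical values. Let $p$ and $q$ be consecutive critical points, with $\rho(p)<\rho(q)$, of indices $k>l$. In an intermediate level set, the stable sphere of $q$ has dimension $l-1$ and the unstable sphere of $p$ has codimension~$k$. General position and Theorem \ref{thCE} (i) make them disjoint, and Theorem \ref{thCE} (ii) then exchanges $p$ and $q$. Finitely many such exchanges suffice.
\end{proof}

\subsection{Isotropic isotopies with a given intersection number}

The next lemma says that handles can be slid with either sign. In the Legendrian case, this is well known in terms of front projections (see \cite{DG, CaM}). We give a direct proof.

\begin{lem}
\label{lemcross}
Let $X$ be a closed connected cooriented contact manifold of dimension $2n-1$ and fix $2\leq k\leq n$. Let $\Lambda\subset X$ be an oriented isotropic sphere of dimension $k-1$. Let $\Sigma\subset X\setminus\Lambda$ be a cooriented sphere of codimension $k$, which is Legendrian if $k=n$. For any $m\in\Z$, there is an isotropic isotopy $(\Lambda_t)_{t\in[0,1]}$ of $\Lambda_0=\Lambda$, with $\Lambda_1\cap\Sigma=\varnothing$, whose trace $\Lambda\times[0,1]\to X$ has intersection number $m$ with $\Sigma$.
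\end{lem}

\begin{proof}
Isotopies can be concatenated, so we may assume that $m=\pm1$. Note that $X\setminus\Sigma$ is connected because $k\geq 2$.

Suppose first that $k<n$. A smooth isotopy with the required intersection number is obtained by pushing a small disc of $\Lambda$, suitably oriented, along an arc and across~$\Sigma$. As $\dim\Lambda<n-1$, Gromov's $h$-principle for subcritical isotropic embeddings (\cite[\S 12.4]{EM}, see also \cite[Chapter 7]{CE}) shows that any smooth isotopy starting at $\Lambda$ can be $\mathcal{C}^0$-approximated by an isotropic isotopy starting at $\Lambda$. A close enough approximation ends away from $\Sigma$ and has the same intersection number.

Suppose now that $k=n$. Endow $\R\times\C^{n-1}$, with coordinates $z$ and $w_j=x_j+iy_j$, with the contact form $\alpha=dz+\frac{1}{2}\sum_j(x_jdy_j-y_jdx_j)$, and set $P_c:=\{c\}\times\R^{n-1}$. By the Legendrian neighborhood theorem \cite[\S 2.5]{Geiges}, there is a contact chart $\{|z|<3\delta,\,|w|<3\delta\}$ of $X$ in which $\Sigma$ is $P_0$. For the same reason, the germ of $(X,\Lambda)$ at a point of $\Lambda$ is isomorphic to that of $(\R\times\C^{n-1},P_{-\delta})$ at $o:=(-\delta,0)$. As $w_1\mapsto -w_1$ preserves $\alpha$, the orientation of $\Lambda$ can be made to correspond to either orientation of $P_{-\delta}$.

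By the contact disc theorem \cite[Theorem 2.6.7]{Geiges}, two coorientation-preserving contact embeddings of a standard ball in a connected contact manifold differ by a compactly supported contact isotopy. After an isotopy in $X\setminus\Sigma$, we may thus assume that $\Lambda$ coincides near $o$ with $P_{-\delta}$, with the orientation of our choice. As $\dim\Lambda+1<2n-1$, general position lets us further assume that $\Lambda$ meets the segment $[-\delta,0]\times\{0\}$ only at $o$. For $0<\eta<\delta$ small enough, $\Lambda$ then coincides with $P_{-\delta}$ in the cylinder
$$\Gamma:=\{-\delta-\eta\leq z\leq\eta,\ |w|\leq\eta\}.$$

Let $\chi\geq 0$ be a $\ci$ function on $[0,\infty)$ with $\chi(0)>0$ and with compact support in $[0,\eta^2/2)$. Define $g(s):=\int_s^{\infty}v\chi(v)dv$ and $h(s):=-\int_s^{\infty}\chi(v)dv$. We choose $\chi$ so that $g(0)=\delta$ and $h(0)\notin\pi\Z$. For $x\in\R^{n-1}$ with $|x|\leq\eta$, set
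$$f_t(x):=\big(-\delta+tg(s),\,e^{ith(s)}x\big),\quad\textrm{where }s=|x|^2/2.$$
Each $f_t$ is an embedding, equal to $f_0$ near $|x|=\eta$, and $f_t^*\alpha=t(g'(s)+sh'(s))ds=0$. For $0\leq t\leq 1+\varepsilon$ with $\varepsilon$ small, its image lies in $\Gamma$. So the $f_t$ define a Legendrian isotopy of $\Lambda$, constant outside of $\Gamma$.

As $g(s)<\delta$ for $s>0$, the only pair $(x,t)$ with $t\leq 1$ and $f_t(x)\in\Sigma$ is $(0,1)$. At this point, the differential of the trace has image $\R\times e^{ih(0)}\R^{n-1}$, which is transverse to~$P_0$. For $\varepsilon$ small enough, the trace of $(f_t)_{t\in[0,1+\varepsilon]}$ therefore meets $\Sigma$ exactly once, transversally. The sign of this intersection changes with the orientation of $P_{-\delta}$, which we were free to choose.
\end{proof}

\begin{prop}
\label{propslide}
Let $a<b$ be regular values of an admissible function $\rho$. Set $K:=\{\rho\leq a\}$ and $L:=\{\rho\leq b\}$. Suppose that $L$ is connected and that all critical points in $L\setminus K$ have the same index $k\geq 2$. Let $N$ be a direct summand of $H_k(L,K)$. After a modification in $[a,b]$ that preserves these hypotheses, there is a regular value $c\in(a,b)$ such that $H_k(\{\rho\leq c\},K)$ maps isomorphically onto $N$.
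\end{prop}

\begin{proof}
The group $H_k(L,K)$ is free, of rank the number $r$ of critical points in $L\setminus K$. If their values are distinct, the homology groups of the sublevel sets relative to $K$ form a filtration $0=F_0\subset\dots\subset F_r=H_k(L,K)$ with $F_j/F_{j-1}\simeq\Z$. Say that a basis $(e_1,\dots,e_r)$ is \textit{realizable} if $F_j=\langle e_1,\dots,e_j\rangle$ for all $j$, for some modification in $[a,b]$ whose critical points in $L\setminus K$ have index $k$ and distinct values. It suffices to show that all bases are realizable.

The set of realizable bases is nonempty and stable under upper triangular changes of basis. These changes generate $\mathrm{GL}_r(\Z)$ together with the transpositions of consecutive vectors. So we only have to check that exchanging $e_j$ and $e_{j+1}$ preserves realizability. We do it by a modification in an interval containing only the $j$-th and $(j+1)$-th critical values, which does not affect the $F_l$ with $l\neq j$. All the sublevel sets between $K$ and $L$ are connected, since $L$ is obtained from them by attaching cells of dimension $k\geq 2$. Replacing $[a,b]$ with this interval and $H_k(L,K)$ with $F_{j+1}/F_{j-1}$, we may therefore assume that $r=2$.

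Let $p$ and $q$ be the critical points, fix $c$ with $\rho(p)<c<\rho(q)$, and set $X:=\rho^{-1}(c)$. The connected manifold $\{\rho\leq c\}$ is obtained from a collar of $X$ by attaching handles of index $\geq n\geq 2$, so $X$ is connected. Let $\Lambda\subset X$ be the stable sphere of $q$ and let $\Sigma\subset X$ be the unstable sphere of $p$. By general position and Theorem \ref{thCE} (i), we may assume that they are disjoint. The classes of the stable discs $D_p$ and $D_q$ then form a basis of $H_k(L,K)$. For suitable orientations, $e_1=[D_p]$ and $e_2=[D_q]+m[D_p]$ for some $m\in\Z$.

Let $(\Lambda_t)$ be an isotropic isotopy of $\Lambda$ with $\Lambda_1\cap\Sigma=\varnothing$, and apply Theorem \ref{thCE}~(i) to it in a small interval $[c,c+\varepsilon]$. The parts of the stable manifolds of $q$ for $\rho_t$ lying above the level $c$ form a continuous family of discs $\Delta_t$ with boundary $\Lambda_t$. Let $O$ be the complement in $\{\rho\leq c\}$ of the unstable manifold of $p$. It deformation retracts onto $K$ along trajectories, so $H_k(L,O)=H_k(L,K)$. In this group, $[\Delta_0]=[D_q]$, and $[\Delta_1]$ is the class of the stable disc of $q$ for $\rho_1$.

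Up to sign, $[\Delta_1]-[\Delta_0]$ is the class of the trace of $(\Lambda_t)$. This class comes from $H_k(\{\rho\leq c\},O)=\Z[D_p]$, where it is computed by intersecting with the unstable manifold of $p$, that is, by intersecting with $\Sigma$ in $X$. By Lemma \ref{lemcross}, we can thus choose $(\Lambda_t)$ so that $[\Delta_1]=e_2$.

No trajectory of $\rho_1$ joins $p$ and $q$. Theorem \ref{thCE} (ii) moves $q$ below $p$ without changing the classes of their stable discs. Hence $(e_2,e_1)$ is realizable.
\end{proof}

\subsection{Enlarging a sublevel set}

\begin{prop}
\label{propgrow}
Let $a<b$ be regular values of an admissible function $\rho$, with $K:=\{\rho\leq a\}$ nonempty and $L:=\{\rho\leq b\}$ connected. Fix $2\leq k\leq n$. Let $G$ be a finitely generated abelian group, which is free if $k=n$. Let $u:H_k(L,K)\to G$ be a morphism that is injective on the torsion subgroup. Then there are a modification $\rho'$ of $\rho$ in $[a,b]$ and a regular value $a'\in(a,b)$ of $\rho'$ such that, with $K':=\{\rho'\leq a'\}$,
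\begin{enumerate}[(i)]
\item the critical points of $\rho'$ in $K'\setminus K$ have index $\leq k$;
\item $H_j(L,K')=0$ for $j<k$, and $H_j(L,K')\simeq H_j(L,K)$ for $j>k$;
\item some isomorphism $H_k(L,K')\simeq G$ identifies $H_k(L,K)\to H_k(L,K')$ with $u$.
\end{enumerate}
\end{prop}

\begin{proof}
We first add generators. Using Theorem \ref{thCE} (iii), create $d$ pairs of critical points of indices $k-1$ and $k$ in $L\setminus K$, and apply Lemma \ref{lemorder}. Choose a regular value $a_1\in(a,b)$ such that, with $K_1:=\{\rho\leq a_1\}$, the critical points have index $<k$ in $K_1\setminus K$ and $\geq k$ in $L\setminus K_1$. Then $H_j(L,K)\simeq H_j(L,K_1)$ for $j>k$, and the sequence
$$0\to H_k(L,K)\to H_k(L,K_1)\to H_{k-1}(K_1,K)\to H_{k-1}(L,K)$$
is exact. If $c_j$ is the number of critical points of index $j$ in $L\setminus K$, then $H_{k-1}(K_1,K)$ is the kernel of a morphism $\Z^{c_{k-1}}\to\Z^{c_{k-2}}$. It is thus free, and its rank tends to infinity with $d$, whereas $H_{k-1}(L,K)$ does not depend on $d$. It follows that $H_k(L,K_1)\simeq H_k(L,K)\oplus\Z^s$, with $s$ as large as we wish. For $d$ large, $u$ therefore extends to a surjection $v:H_k(L,K_1)\to G$. Its kernel $N$ is torsion-free by our hypothesis on $u$, and hence is free.

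We now kill $N$. We claim that, after a modification in $[a_1,b]$, there is a regular value $a_2\in(a_1,b]$ such that $K_2:=\{\rho\leq a_2\}$ has the following properties. The critical points have index $k$ in $K_2\setminus K_1$ and $>k$ in $L\setminus K_2$, and some direct summand $\widetilde{N}$ of $C:=H_k(K_2,K_1)$ maps isomorphically onto $N$.

If $k=n$, take $a_2=b$ and $\widetilde{N}=N$, which is a direct summand because $G$ is free. If $k<n$, create many pairs of critical points of indices $k$ and $k+1$ in $L\setminus K_1$, apply Lemma \ref{lemorder} in $[a_1,b]$, and let $a_2$ separate the index $k$ from the higher ones. The morphism $\pi:C\to H_k(L,K_1)$ is onto, its target is fixed, and $C$ is free of arbitrarily large rank. By the elementary divisor theorem, we may then write $C=C'\oplus C''$, where $\pi(C'')=0$ and $C''$ has the same rank as $N$. Lift a basis of $N$ to elements $x'_l\in C'$ and choose a basis $(x''_l)$ of $C''$. The $x'_l+x''_l$ generate a direct summand $\widetilde{N}$ as claimed.

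Since $L$ is connected, so is $K_2$. Proposition \ref{propslide}, applied in $[a_1,a_2]$, yields a modification $\rho'$ and a sublevel set $K_1\subset K'\subset K_2$ with $H_k(K',K_1)=\widetilde{N}$. Assertion~(i) holds by construction. The critical points in $L\setminus K'$ have index $\geq k$, so $H_j(L,K')=0$ for $j<k$. The homology of $(K',K_1)$ is concentrated in degree $k$, where it injects into $H_k(L,K_1)$ with image $N$. The exact sequence of the triple $(L,K',K_1)$ now shows that $H_j(L,K')\simeq H_j(L,K_1)$ for $j>k$, and that $H_k(L,K')=H_k(L,K_1)/N$, which $v$ identifies with $G$. This proves (ii) and (iii).
\end{proof}

\section{Runge pairs of higher dimension}

We now prove Theorem \ref{thC}. Throughout this section, $S$ is a connected Stein manifold of dimension $n\geq 2$.

\subsection{Homology in a single degree}

Say that $S$ has \textit{index $\leq k$ at infinity} if it carries an admissible function with only finitely many critical points of index $>k$. This always holds for $k=n$, and it holds for all $k$ if $S$ has finite type.

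\begin{lem}
\label{lemconn}
Any admissible function $\rho$ on $S$ can be replaced with one that has the same critical points and indices, and that has regular values $b_0<b_1<\cdots$ tending to $+\infty$ whose sublevel sets are nonempty and connected.
\end{lem}

\begin{proof}
Fix $o\in S$ and regular values $\rho(o)<b_0<b_1<\cdots$ tending to $+\infty$. The components $L_i$ of $\{\rho\leq b_i\}$ containing $o$ exhaust $S$. Choose $b'_i\in(b_i,b_{i+1})$ such that $[b_i,b'_i]$ contains no critical value. On the components of $L_{i+1}\cap\{\rho\leq b'_i\}$ that do not contain $o$, replace $\rho$ with $g_i\circ\rho$, where $g_i$ has positive derivative, takes values $>b_i$, and is the identity near $b_i'$. The new function maps $L_{i+1}\setminus L_i$ to $(b_i,b_{i+1}]$. It is admissible, and its sublevel set at $b_i$ is $L_i$.
\end{proof}

\begin{thm}
\label{thone}
Fix $2\leq k\leq n$ and suppose that $S$ has index $\leq k$ at infinity. Let $A$ be a countable abelian group, which is torsion-free if $k=n$. There is a connected Runge open subset $U\subset S$, of index $\leq k$ at infinity, such that $H_k(S,U)\simeq A$ and $H_j(S,U)=0$ for $j\neq k$.
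\end{thm}

\begin{proof}
Let $\rho$ have finitely many critical points of index $>k$, and let it satisfy the conclusion of Lemma \ref{lemconn}. Set $L_i:=\{\rho\leq b_i\}$. Discarding the first $b_i$, we may assume that all the critical points of index $>k$ lie in $L_0$. Then $H_j(L_{i+1},L_i)$ vanishes for $j>k$ and is free for $j=k$. Write $A$ as an increasing union of finitely generated subgroups $A^{(i)}$, with $A^{(0)}=0$.

We construct by induction admissible functions $\rho_i$ and regular values $a_i<b_i$, with $\{\rho_i\leq b_l\}=L_l$ for $l\geq i$, such that $K_i:=\{\rho_i\leq a_i\}$ satisfies
\begin{equation}
\label{induction}
H_k(L_i,K_i)\simeq A^{(i)}\quad\textrm{and}\quad H_j(L_i,K_i)=0\ \textrm{ for }j\neq k.
\end{equation}
Take $\rho_0=\rho$ and $a_0$ slightly smaller than $b_0$. Suppose that $\rho_i$ and $a_i$ have been constructed. The exact sequence of the triple $(L_{i+1},L_i,K_i)$ shows that $H_j(L_{i+1},K_i)=0$ for $j>k$, and that
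$$0\to A^{(i)}\to H_k(L_{i+1},K_i)\to H_k(L_{i+1},L_i)\to 0$$
is exact. As the last group is free, the inclusion $A^{(i)}\subset A^{(i+1)}$ extends to a morphism $u:H_k(L_{i+1},K_i)\to A^{(i+1)}$, which is injective on the torsion subgroup. Applying Proposition \ref{propgrow} to $\rho_i$ and $u$ in $[a_i,b_{i+1}]$ gives $\rho_{i+1}$ and $a_{i+1}>a_i$ satisfying (\ref{induction}). In addition, $H_k(L_i,K_i)\to H_k(L_{i+1},K_{i+1})$ is the inclusion $A^{(i)}\subset A^{(i+1)}$.

The $K_i$ are $\cO(S)$-convex, they are connected by (\ref{induction}), and $K_i\subset\mathring{K}_{i+1}$. Their union $U$ is thus a connected Runge open subset. Every compact subset of $S$ (resp.\ of $U$) lies in some $L_i$ (resp.\ in some $K_i$). Consequently $H_j(S,U)=\varinjlim_iH_j(L_i,K_i)$, which is $A$ if $j=k$ and $0$ otherwise.

Finally, $\rho_{i+1}=\rho_i$ on $K_i$, so the $\rho_i|_{K_i}$ glue to a function on $U$ whose sublevel set at $a_i$ is $K_i$. Composing it with an increasing diffeomorphism $(-\infty,\sup_ia_i)\to\R$ yields an admissible function on $U$. By Proposition \ref{propgrow} (i), its critical points outside of $K_0$ have index $\leq k$.
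\end{proof}

\subsection{Splitting off a ball}

Theorem \ref{thone} with $k=n$ is all that Theorem \ref{thA} requires. To prescribe the lower homology groups when $S$ does not have finite type, we show that there is room for a ball next to an open set that carries all the homology of $S$.

A \textit{splitting} consists of an admissible function $\rho$, of regular values $a<b$, and of a decomposition $\{\rho\leq a\}=K\sqcup B$ into compact sets, subject to two conditions. First, $\rho$ has exactly one critical point in $B$, which is therefore a ball. Second, $\rho$ has exactly one critical point in $\rho^{-1}([a,b])$, it has index $1$, and its stable disc is an arc joining $K$ to $B$. The inclusion of $K$ in $\{\rho\leq b\}$ is then a homotopy equivalence.

\begin{lem}
\label{lemdisplace}
Given a splitting, any closed isotropic submanifold $\Lambda\subset\rho^{-1}(b)$ is isotropically isotopic to one from which all descending trajectories reach $\partial K$.
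\end{lem}

\begin{proof}
As in the proof of Lemma \ref{lemconn}, compose $\rho$ near $B$ with an increasing function so that it becomes $>a$ on $B$. This does not change the trajectories. Now $\{\rho\leq a\}=K$, and Theorem \ref{thCE} (iv) provides a family $(\rho_t)$ in $[a,b]$.

Let $T_t\subset\partial K$ be the set of points whose ascending trajectory for $\rho_t$ does not reach the level $b$, and hence converges to a critical point. It is empty for $t>t_0$. For $t<t_0$, it is a single point, which depends smoothly on $t$. It is also a single point for $t=t_0$, because the stable manifold of a birth-death point between indices $0$ and $1$ is a half-line (see \cite[\S\S 9.1--9.3]{CE}). So $T:=\bigcup_tT_t$ is the union of a point and of the image of a smooth path.

Let $\Lambda^-\subset\partial K$ be the image of $\Lambda$ along the trajectories of $\rho_1$, which define a contactomorphism between the levels $b$ and $a$. As $\dim\Lambda+1\leq n<2n-1$, we may assume after a small isotropic isotopy of $\Lambda$ that $\Lambda^-\cap T=\varnothing$. The trajectories of $\rho_t$ then carry $\Lambda^-$ to an isotropic submanifold $\Lambda_t$ of the level $b$, which depends smoothly on $t$. One has $\Lambda_1=\Lambda$, and $\Lambda_0$ has the required property.
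\end{proof}

\begin{prop}
\label{propsplit}
There are disjoint open subsets $V$ and $B$ of $S$ such that $V\cup B$ is Runge, $H_j(S,V)=0$ for all $j$, and $B$ is a contractible Stein manifold of finite type.
\end{prop}

\begin{proof}
Choose an admissible function $\rho$ with distinct critical values, and regular values $\min\rho<b_0<b_1<\cdots$ tending to $+\infty$ such that each $[b_i,b_{i+1}]$ contains at most one critical value. Set $L_i:=\{\rho\leq b_i\}$. We construct splittings $(\rho_i,a_i,b_i,K_i,B_i)$ such that $\rho_{i+1}$ is a modification of $\rho_i$ in $[a_i,b_{i+1}]$, with $K_i\subset\mathring{K}_{i+1}$ and $B_i\subset\mathring{B}_{i+1}$.

To get $\rho_0$, create a pair of critical points of indices $0$ and $1$ just below the level~$b_0$, using Theorem \ref{thCE} (iii). As they cancel in homology, exactly one trajectory joins them. Any $a_0$ between their values defines a splitting.

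Suppose that the $i$-th splitting has been constructed, and let $p$ be its critical point of index $1$ in $\rho_i^{-1}([a_i,b_i])$. If $L_{i+1}\setminus L_i$ contains no critical point, keep $\rho_i$ and increase $a_i$ slightly. Otherwise, let $q$ be this critical point. By Lemma \ref{lemdisplace} and Theorem \ref{thCE} (i), applied just above the level $b_i$, we may assume that all the trajectories descending from $q$ reach $\partial K_i$. Theorem \ref{thCE} (ii), applied in $[a_i,b_{i+1}]$, gives a function $\rho_{i+1}$ for which $q$ lies below $p$. As the stable discs have moved by an isotopy, that of $q$ still has its boundary in $\partial K_i$, and that of $p$ still joins $K_i$ to $B_i$. Let $a_{i+1}$ lie between the two critical values. The component $B_{i+1}$ of $\{\rho_{i+1}\leq a_{i+1}\}$ that contains $B_i$ is the union of $B_i$ and of a collar. Letting $K_{i+1}$ be the union of the other components completes the induction.

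Set $V:=\bigcup_iK_i$ and $B:=\bigcup_iB_i$. The $K_i\cup B_i$ are $\cO(S)$-convex, so $V\cup B$ is Runge. One has $H_j(S,V)=\varinjlim_iH_j(L_i,K_i)=0$. As at the end of the proof of Theorem~\ref{thone}, the $\rho_i|_{B_i}$ give rise to an admissible function on $B$. It has a single critical point, so $B$ is contractible and of finite type.
\end{proof}

\subsection{Homology in all degrees}

\begin{thm}
\label{thall}
Let $S$ be a connected Stein manifold of dimension $n\geq 2$. Let $A_2,\dots,A_n$ be countable abelian groups, with $A_n$ torsion-free. There is a Runge open subset $U\subset S$ with $H_k(S,U)\simeq A_k$ for $2\leq k\leq n$. If $S$ has finite type, or if $A_k=0$ for $k<n$, one can choose $U$ connected and such that $H_1(S,U)=0$.
\end{thm}

\begin{proof}
If $A_k=0$ for $k<n$, this is Theorem \ref{thone} in degree $n$.

Suppose that $S$ has finite type. Applying Theorem \ref{thone} in degrees $2,\dots,n$ in turn, we find connected open subsets $S=U_1\supset U_2\supset\dots\supset U_n$ such that, for $k\geq 2$, the set $U_k$ is Runge in $U_{k-1}$ and has index $\leq k$ at infinity, and the homology of $(U_{k-1},U_k)$ is $A_k$, concentrated in degree $k$. By induction on $k$, the exact sequence of the triple $(S,U_{k-1},U_k)$ shows that $H_j(S,U_k)$ is $A_j$ for $2\leq j\leq k$, and vanishes for all other $j$. Being Runge is transitive, so $U:=U_n$ has the required properties.

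In general, let $V$ and $B$ be as in Proposition \ref{propsplit}. The previous case gives a Runge open subset $U'\subset B$ with $H_k(B,U')\simeq A_k$ for $2\leq k\leq n$. Then $U:=V\cup U'$ is Runge in $V\cup B$, hence in $S$. The exact sequence of $(S,V\cup B,V)$ gives $H_k(S,V\cup B)\simeq H_{k-1}(B)=0$ for $k\geq 2$. That of $(S,V\cup B,U)$ then gives $H_k(S,U)\simeq H_k(B,U')$ for $k\geq 2$.
\end{proof}

\begin{cor}
\label{corCn}
Fix $n\geq 2$ and abelian groups $G_1,\dots,G_{n-1}$. There is a connected Runge open subset $U\subset\C^n$ with $H_k(U)\simeq G_k$ for $1\leq k<n$ if and only if the $G_k$ are countable and $G_{n-1}$ is torsion-free. One can then choose $U$ in the unit ball.
\end{cor}

\begin{proof}
If $S$ is $\C^n$ or the unit ball, then $H_k(U)\simeq H_{k+1}(S,U)$ for $k\geq 1$. The conditions are necessary by \S\ref{parhom}. They are sufficient by Theorem \ref{thall} applied to the unit ball, which has finite type and is Runge in $\C^n$.
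\end{proof}

\section{Artin vanishing relative to Runge open subsets}

It remains to deduce Theorem \ref{thA}, in which $S$ may be singular. The spaces we consider are locally contractible and paracompact, so their singular cohomology agrees with sheaf cohomology.

\begin{thm}
\label{thspaces}
Let $S$ be a Stein space of dimension $n\geq 1$.
\begin{enumerate}[(i)]
\item If $n=1$ and no component of the normalization of $S$ has infinite genus, then $H^2(S,U,M)=0$ for all Runge open subsets $U$ and all abelian groups $M$.
\item In all other cases, for any countable torsion-free abelian group $A$, there is a Runge open subset $U$ with $H^{n+1}(S,U,M)\simeq\Ext^1(A,M)$ for all abelian groups~$M$. For $A=\Q$, one has in particular $H^{n+1}(S,U,\Z)\neq 0$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $n\geq 2$. Let $s$ be a nonsingular point at which $S$ has dimension $n$. As $S$ is Stein, some holomorphic map $f:S\to\C^n$ with $f(s)=0$ is a local isomorphism at $s$. For $\varepsilon$ small, the component $B$ of $\{|f|<\varepsilon\}$ that contains $s$ is isomorphic to a ball. It is Runge in $S$, because inverse images and components of Runge open subsets are Runge. By Theorem \ref{thone}, there is a Runge open subset $U\subset B$ with $H_n(B,U)\simeq A$.

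By Hamm's theorem \cite{Hamm, Hamm2}, $S$ has the homotopy type of a CW complex of dimension $\leq n$. Hence $H^k(S,B,M)=H^k(S,M)=0$ for $k>n$. The exact sequence of the triple $(S,B,U)$ and (\ref{uct}) now give
$$H^{n+1}(S,U,M)\simeq H^{n+1}(B,U,M)\simeq\Ext^1(A,M).$$

Suppose now that $n=1$, and let $\nu:\widetilde{S}\to S$ be the normalization. Let $U\subset S$ be open and set $\widetilde{U}:=\nu^{-1}(U)$. The cokernel of the injection of sheaves $M\to\nu_*M$ is supported on a closed discrete subset. It is thus flasque, and has no cohomology relative to $U$ in positive degrees. Since $\nu$ is finite, it follows that
\begin{equation}
\label{normalization}
H^2(S,U,M)\simeq H^2(\widetilde{S},\widetilde{U},M)=\prod_CH^2(C,C\cap\widetilde{U},M),
\end{equation}
where $C$ runs over the one-dimensional components of $\widetilde{S}$. If $U$ is Runge, so is $C\cap\widetilde{U}$ in $C$. If moreover $C$ has finite genus, the corresponding factor of (\ref{normalization}) vanishes by Benoist's theorem \cite[Theorem 0.2]{Benoist}. This proves (i).

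Assume finally that some component $C$ has infinite genus. Let $Z\subset C$ be the inverse image of the singular locus of $S$. Theorem \ref{thcurve} gives a closed subset $F\subset C$, disjoint from $Z$, such that $C\setminus F$ is Runge in $C$ and $H_1(C,C\setminus F)\simeq A$. Set $U:=S\setminus\nu(F)$. Then $\widetilde{U}=\widetilde{S}\setminus F$ is Runge in $\widetilde{S}$, and $H^2(S,U,M)\simeq\Ext^1(A,M)$ by (\ref{normalization}) and (\ref{uct}).

To see that $U$ is Runge, fix a compact subset $K\subset U$ and a point $x\in F$. There is a function $f\in\cO(\widetilde{S})$ with $f(x)=1$ and $|f|<1$ on $\nu^{-1}(K)$. The conductor of $\nu$ is a coherent ideal sheaf on $S$, equal to $\cO_S$ near the nonsingular point $\nu(x)$. By Cartan's Theorem A, it has a global section $g$ with $g(\nu(x))=1$. The function $(g\circ\nu)f^m$ descends to a holomorphic function on $S$. It takes the value $1$ at $\nu(x)$, and has modulus $<1$ on $K$ for $m$ large. So $\nu(x)$ is not in the $\cO(S)$-convex hull of $K$.

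The last assertion of (ii) holds because $\Ext^1(\Q,\Z)\neq 0$.
\end{proof}

\begin{cor}
\label{corcotorsion}
Let $S$ be as in Theorem \ref{thspaces} (ii) and let $M$ be an abelian group. Then $H^{n+1}(S,U,M)=0$ for all Runge open subsets $U\subset S$ if and only if $\Ext^1(\Q,M)=0$.
\end{cor}

\begin{proof}
The condition is necessary by Theorem \ref{thspaces} (ii) with $A=\Q$. Conversely, the torsion-free group $H_n(S,U)$ embeds in a direct sum of copies of $\Q$. Hence $\Ext^1(H_n(S,U),M)$ is a quotient of a product of copies of $\Ext^1(\Q,M)$, and (\ref{uct}) concludes.
\end{proof}

\end{document}
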